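\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Xbar}{X_{\kbar}}
\newcommand{\Wbar}{W_{\kbar}}
\newcommand{\Dt}{\tilde{\Delta}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\bCH}{\mathbf{CH}^2_{X/k}}
\newcommand{\PPrym}{\mathbf{PPrym}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
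\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\SK}{SK}

\title{Curve classes on conic bundle threefolds via reduced norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei, Ji, Sankar, Viray, and Vogt described the curve classes on a conic bundle over a geometrically rational surface in terms of the polarized Prym scheme of its discriminant cover, assumed smooth and geometrically irreducible. We give a short proof of their theorem over any field of characteristic different from \(2\), including the version for the codimension \(2\) Chow scheme.

The main step is that a curve class with trivial pushforward to the base is supported in fibers. This holds because every rational function on the base is, geometrically, a reduced norm. Beauville's theorem on algebraically trivial classes, on which the original proof rests, comes out as a consequence, and algebraic representatives are not needed.
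\end{abstract}

\maketitle

\section{Introduction}

Let \(k\) be a field of characteristic different from \(2\), let \(W\) be a smooth projective geometrically rational surface over \(k\), and let \(\pi\colon X\to W\) be a conic bundle with smooth total space. The lines in the singular fibers of \(\pi\) are parametrized by a double cover \(\varpi\colon\Dt\to\Delta\) of the discriminant curve \(\Delta\subset W\). We assume throughout that \(\Delta\) and \(\Dt\) are smooth and geometrically irreducible.

A curve on \(X\) has an image in \(W\), and the lines that it meets form a divisor on \(\Dt\). These two divisors induce the same class on \(\Delta\), so together they define a point of the \defi{polarized Prym scheme}
\[
\PPrym := \bPic_{\Dt/k}\times_{\bPic_{\Delta/k}}\bPic_{W/k}.
\]
The identity component of this group scheme is the Prym variety \(P\) of \(\varpi\). Frei, Ji, Sankar, Viray, and Vogt introduced \(\PPrym\) and proved the next two results \cite[Theorems 1.1 and 1.2]{FJSVV}. Our purpose is to give a simpler proof of both.

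\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:points}
There is a surjective Galois-equivariant homomorphism \(\CH^2\Xbar\to\PPrym(\kbar)\) that maps the group \((\CH^2\Xbar)^0\) of algebraically trivial classes isomorphically onto \(P(\kbar)\). It therefore identifies each coset of \((\CH^2\Xbar)^0\), as a torsor, with the set of \(\kbar\)-points of a geometric connected component of \(\PPrym\).
\end{theorem}

For geometrically rational \(X\), Benoist and Wittenberg \cite{BW} realized \(\CH^2\Xbar\) as the group of \(\kbar\)-points of a \(k\)-group scheme \(\bCH\), whose components carry obstructions to \(k\)-rationality. The field \(k\) may be imperfect here.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:schemes}
If \(X\) is geometrically rational, then the homomorphism of Theorem~\ref{thm:points} comes from a morphism of \(k\)-group schemes \(\bCH\to\PPrym\) that maps each connected component isomorphically onto a connected component.
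\end{theorem}

The isomorphism \((\CH^2\Xbar)^0\simeq P(\kbar)\) goes back to Beauville, and the proof in \cite{FJSVV} builds on his work. It imports an intersection formula on a blow-up of \(X\), the surjectivity argument of \cite[Th\'eor\`eme 3.1]{Bea}, and the proof that \(P\) is an algebraic representative \cite[Proposition 3.3]{Bea}. These are combined with a separate study of curves modulo algebraic equivalence, four functoriality results for Chow schemes, and the theorem of \cite{BW} that \((\bCH)^0\) is also an algebraic representative.

\subsection{The method and its sources}
We treat all curve classes at once, by proving directly that the sequence
\[
\Pic\Dt_{\kbar}\longrightarrow\CH^2\Xbar\xrightarrow{\;\pi_*\;}\Pic\Wbar\longrightarrow 0
\]
is exact. The point is that rational equivalences lift from \(\Wbar\) to \(\Xbar\). Indeed, quadratic forms in five variables over \(\kbar(W)\) are isotropic, and it follows that every nonzero function on \(\Wbar\) is the norm of a function on some surface in \(\Xbar\). A diagram chase then gives Theorem~\ref{thm:points}, along with the kernel of the homomorphism. For Theorem~\ref{thm:schemes} one must also exclude inseparability, and for this we factor multiplication by \(-2\) on \(P\) through \((\bCH)^0\).

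We assume no result of \cite{FJSVV} and none of Beauville's results on cycles. Apart from textbook material, we use only the construction and basic properties of \(\bCH\), and these only for Theorem~\ref{thm:schemes}.

Several ideas are borrowed. Norms from the generic fiber were used to study zero-cycles on conic and quadric fibrations over curves by Bloch \cite{Blo}, Colliot-Th\'el\`ene and Sansuc \cite{CTSa}, and Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}; Proposition~\ref{prop:vertical} applies their method to one-cycles over a surface. The homomorphism of Theorem~\ref{thm:points} and its expression by determinants are those of \cite{FJSVV}. The correspondences \(\Phi,\Psi\) below and the formula \(\Phi\Psi=\iota-1\) are Beauville's. Like Nagel and Saito \cite[2.4 and 2.5]{NS}, who work with rational coefficients, we define them without a blow-up and find the coefficient \(-1\) by a degree count.

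\subsection{Outline}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:BW} constructs two morphisms involving \(\bCH\) and is needed only for Theorem~\ref{thm:schemes}. Section~\ref{sec:prym} proves the classical facts about double covers that we use. Section~\ref{sec:main} states and proves the precise theorem, and Section~\ref{sec:context} compares the outcome with \cite{FJSVV}.

\section{Notation and conventions}\label{sec:notation}

We write \(G_k=\Aut(\kbar/k)\) and \(\NS^2\Xbar=\CH^2\Xbar/(\CH^2\Xbar)^0\). The coset corresponding to \(\gamma\in\NS^2\Xbar\) is denoted \((\CH^2\Xbar)^\gamma\). Since \(\Wbar\) is rational, any two of its closed points are rationally equivalent, and \(\bPic_{W/k}\) is \'etale over \(k\).

By a \defi{conic bundle} we mean a flat morphism \(\pi\colon X\to W\) from a smooth projective threefold such that \(-K_X\) is relatively ample. Then \(-K_X\) embeds each fiber as a plane conic. Under our assumptions the singular fibers have the following standard description (see \cite[Chapitre I]{Bea} or \cite[Section 3]{Pro}). Each geometric fiber over \(\Delta\) consists of two distinct lines, and \(\varpi\) is an \'etale double cover. The universal line \(S\subset X\times\Dt\) has projections
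\[
\Dt\xleftarrow{\;p\;}S\xrightarrow{\;f\;}X,
\]
where \(p\) is a \(\PP^1\)-bundle and \(f\) is the normalization of the reduced surface \(X_\Delta=X\times_W\Delta\). We write \(r\colon\Delta\to W\) for the inclusion, so that \(\PPrym\) is the fiber product of \(\varpi_*\) and \(r^*\). We write \(\iota\) for the covering involution of \(\Dt\) and for its action on divisors and functions.

For \(x\in\Dt(\kbar)\), let \(\ell_x=f(p^{-1}(x))\) be the corresponding line. Since \(X\) and \(S\) are smooth and projective over \(k\), we have \(G_k\)-equivariant homomorphisms
\begin{align*}
\Phi&:=p_*f^*\colon\CH^2\Xbar\to\Pic\Dt_\kbar,\\
\Psi&:=f_*p^*\colon\Pic\Dt_\kbar\to\CH^2\Xbar,\qquad x\mapsto[\ell_x],\\
\Theta&:=(\Phi,\pi_*)\colon\CH^2\Xbar\to\Pic\Dt_\kbar\times\Pic\Wbar.
\end{align*}
All closed fibers of \(\Xbar\to\Wbar\) have the same class \(F\in\CH^2\Xbar\). The degree \(d(\alpha):=-K_X\cdot\alpha\) of a curve class is invariant under \(G_k\) and under algebraic equivalence. Directly from the definitions,
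\begin{equation}\label{eq:basic}
\pi_*\Psi=0,\qquad \Psi(x+\iota x)=F,\qquad d(\Psi D)=\deg D,\qquad d(F)=2.
\end{equation}

We use the \defi{Tsen--Lang theorem} \cite{Lang} for \(i=1,2\): over a field of transcendence degree \(i\) over \(\kbar\), a quadratic form in more than \(2^i\) variables has a nontrivial zero.

\section{The codimension \texorpdfstring{\(2\)}{2} Chow scheme}\label{sec:BW}

In this section \(X\) is geometrically rational. We recall what we need from \cite[Propositions 2.8 and 2.11, Definition 2.9, Theorem 3.1]{BW}. For a quasicompact quasiseparated \(k\)-scheme \(T\), let \(\K_0(X_T)\) be the Grothendieck group of perfect complexes, and let \(\SK_0(X_T)\) be the subgroup of classes with rank zero and trivial determinant. The fppf sheaf associated with \(T\mapsto\SK_0(X_T)\) has a section \(\nu_X\) over \(k\) that equals \([\OO_y]\) over \(\kbar\), for every \(y\in X(\kbar)\). The quotient of this sheaf by \(\Z\nu_X\) is represented by a smooth \(k\)-group scheme \(\bCH\), whose identity component is an abelian variety. Sending an integral curve \(Z\) to \([\OO_Z]\) defines an equivariant isomorphism \(\CH^2\Xbar\simeq\bCH(\kbar)\), which takes \((\CH^2\Xbar)^0\) onto \((\bCH)^0(\kbar)\). Thus each \(\gamma\in(\NS^2\Xbar)^{G_k}\) defines a component \((\bCH)^\gamma\), which is a torsor under \((\bCH)^0\).

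\begin{prop}\label{prop:morphisms}\hfill
\begin{enumerate}
\item\label{it:Theta} The map \(\Theta\) is induced by a morphism of \(k\)-group schemes \(\bCH\to\bPic_{\Dt/k}\times\bPic_{W/k}\).
\item\label{it:psi} The restriction of \(\Psi\) to \(\Pic^0\Dt_\kbar\) is induced by a homomorphism of abelian varieties \(\psi\colon(\bPic^0_{\Dt/k})_\kbar\to(\bCH)^0_\kbar\).
\end{enumerate}
\end{prop}

\begin{proof}
Recall that the determinant of a coherent torsion sheaf on a smooth variety is the class of its codimension \(1\) cycle. In particular, it is trivial if the support has codimension at least \(2\).

\eqref{it:Theta}: The maps \(p\) and \(\pi\) are flat and proper, so their derived pushforwards preserve perfect complexes and commute with base change \cite[Tag 0B91]{Stacks}. Hence
\[
\SK_0(X_T)\to\Pic(\Dt_T)\times\Pic(W_T),\qquad e\mapsto(\det Rp_*Lf^*e,\ \det R\pi_*e)
\]
is a homomorphism natural in \(T\), and we sheafify it. The image of \(\nu_X\) is a \(k\)-point of \(\bPic_{\Dt/k}\times\bPic_{W/k}\). This point is zero, as one sees over \(\kbar\) by taking \(e=[\OO_y]\) with \(y\notin X_\Delta\). We therefore obtain a morphism on \(\bCH\).

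By the moving lemma, it suffices to compare this morphism with \(\Theta\) on integral curves \(Z\subset\Xbar\) not contained in \(X_\Delta\). For such a curve, the cohomology sheaves of \(Lf^*\OO_Z\) have finite length, and the alternating sum of their cycles is \(f^*[Z]\) by Serre's Tor formula \cite[Chapter V.C]{Serre}. So the first determinant is \(p_*f^*[Z]\). The sheaf \(\pi_*\OO_Z\) has codimension \(1\) cycle \(\pi_*[Z]\), and \(R^1\pi_*\OO_Z\) has finite support. So the second determinant is \(\pi_*[Z]\).

\eqref{it:psi}: Work over \(\kbar\). Since \(S\) has codimension \(2\) in the smooth variety \(X\times\Dt\), the class \([\OO_S]\) lies in \(\SK_0(X\times\Dt)\). It defines a morphism \(\Dt_\kbar\to(\bCH)_\kbar\), which sends \(x\) to \([\ell_x]\) because \(p\) is flat. Subtract \([\ell_{x_0}]\) for a fixed point \(x_0\) and apply the Albanese property of the Jacobian.
\end{proof}

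\section{The polarized Prym scheme}\label{sec:prym}

The following lemma and the resulting description of \(\ker\varpi_*\) are classical; see Mumford \cite{Mum71, Mum74}. We include the proofs.

\begin{lemma}\label{lem:cover}
The following sequence is exact:
\[
\Pic\Delta_\kbar\xrightarrow{\;\varpi^*\;}\Pic\Dt_\kbar\xrightarrow{\;\iota-1\;}\Pic\Dt_\kbar\xrightarrow{\;\varpi_*\;}\Pic\Delta_\kbar.
\]
\end{lemma}

\begin{proof}
Consecutive maps compose to zero. Let \(N\) be the norm from \(\kbar(\Dt)\) to \(\kbar(\Delta)\), and let \(D\) be a divisor on \(\Dt_\kbar\).

Suppose that \(\iota D-D=\dv h\). Then \(N(h)\) is constant, and we rescale \(h\) so that \(N(h)=1\). By Hilbert's Theorem 90, \(h=u/\iota u\) for some \(u\). The divisor \(D+\dv u\) is \(\iota\)-invariant, so it is a pullback because \(\varpi\) is \'etale.

Suppose that \(\varpi_*D=\dv g\). The ternary form \(N(h)-gt^2\) has a nontrivial zero by Tsen--Lang, and \(N\) is anisotropic, so \(g=N(h)\) for some \(h\). Then \(D-\dv h\) has opposite coefficients at \(x\) and \(\iota x\) for every \(x\), so it has the form \(\iota E-E\).
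\end{proof}

\begin{cor}\label{cor:components}
The group scheme \(\PPrym\) is smooth. Its open and closed subgroup \(\ker\varpi_*\times\{0\}\) has two geometric components, the identity component \(P\) and a second component \(\Pt\), both defined over \(k\). Moreover,
\[
(\iota-1)\Pic^n\Dt_\kbar=\begin{cases}P(\kbar)&\text{if \(n\) is even,}\\ \Pt(\kbar)&\text{if \(n\) is odd.}\end{cases}
\]
\end{cor}

\begin{proof}
Since \(\varpi_*\varpi^*=2\), the homomorphism \(\varpi_*\) is surjective on Lie algebras, hence smooth. So \(\PPrym\) is smooth over the \'etale \(k\)-scheme \(\bPic_{W/k}\), and its fiber over \(0\) is open and closed. By Lemma~\ref{lem:cover}, the \(\kbar\)-points of this fiber are covered by the sets \((\iota-1)\Pic^n\Dt_\kbar\), which are closed connected cosets of \((\iota-1)\Pic^0\Dt_\kbar\). By the same lemma, the cosets for \(m\) and \(n\) coincide exactly when \(m-n\) is the degree of a pullback from \(\Delta_\kbar\), that is, when \(m-n\) is even. Finally, the identity component is defined over \(k\), and so is its complement.
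\end{proof}

\section{Curve classes and intermediate Jacobian torsors}\label{sec:main}

The following statement contains Theorems~\ref{thm:points} and~\ref{thm:schemes}, as well as all three parts of \cite[Theorem 5.1]{FJSVV}.

\begin{theorem}\label{thm:main}
Let \(k\) have characteristic different from \(2\). Let \(\pi\colon X\to W\) be a conic bundle over \(k\), with \(W\) geometrically rational and with \(\Delta\) and \(\Dt\) smooth and geometrically irreducible.
\begin{enumerate}
\item\label{it:points} There is an exact sequence of \(G_k\)-modules
\[
0\longrightarrow\Z F\longrightarrow\CH^2\Xbar\xrightarrow{\;\Theta\;}\PPrym(\kbar)\longrightarrow0,
\]
and \(\Theta\) restricts to an isomorphism \((\CH^2\Xbar)^0\simeq P(\kbar)\). For each \(\gamma\in\NS^2\Xbar\), it induces an isomorphism of torsors from \((\CH^2\Xbar)^\gamma\) to the \(\kbar\)-points of a geometric component of \(\PPrym\). If \(G_k\) fixes \(\gamma\), this component is defined over \(k\) and the isomorphism is equivariant.
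\item\label{it:lines} The lines \(\ell_x\) all have the same class \(\tilde\gamma_0\in\NS^2\Xbar\), which is fixed by \(G_k\). The component corresponding to \(n\tilde\gamma_0\) is \(P\) for even \(n\) and \(\Pt\) for odd \(n\).
\item\label{it:schemes} If \(X\) is geometrically rational, then \(\Theta\) is induced by a surjective morphism of \(k\)-group schemes \(\bCH\to\PPrym\) that maps each connected component isomorphically onto a connected component. In particular, for \(\gamma\in(\NS^2\Xbar)^{G_k}\), the identifications in \eqref{it:points} and \eqref{it:lines} come from isomorphisms of torsors over \(k\).
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:vertical} and~\ref{sec:formulas} we work over \(\kbar\) and omit it from the notation. The theorem is proved in Section~\ref{sec:proof}.

\subsection{Curve classes with trivial pushforward}\label{sec:vertical}

\begin{lemma}\label{lem:norm}
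Every principal divisor on \(W\) is the pushforward, as a cycle, of a one-cycle on \(X\) that is rationally equivalent to zero.
\end{lemma}

\begin{proof}
Let \(K=\kbar(W)\) and \(g\in K^\times\). It suffices to find a closed point \(y\) of the generic fiber \(X_K\) and an element \(h\in K(y)^\times\) with norm \(g\). Indeed, \(h\) is then a rational function on the surface \(Y=\overline{\{y\}}\subset X\), and \(\pi_*\dv_Y h=\dv g\) by \cite[Proposition 1.4]{Ful}.

If the conic \(X_K\) has a rational point, take that point and \(h=g\). Otherwise its quaternion algebra \(A\) is a division algebra, so the reduced norm \(\Nrd\) is anisotropic (see \cite[Chapter 1]{GS} for this dictionary). The form \(\Nrd(h)-gt^2\) has five variables, so it has a nontrivial zero by Tsen--Lang. Necessarily \(t\neq0\), and so \(g=\Nrd(h)\) for some \(h\in A\). Choose a quadratic subfield \(L\subset A\) containing \(h\). Then \(N_{L/K}(h)=g\). Since \(L\) splits \(A\) and \(X_K(K)=\emptyset\), the field \(L\) is the residue field of a closed point of \(X_K\).
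\end{proof}

\begin{prop}\label{prop:vertical}
The sequence \(\Pic\Dt\xrightarrow{\Psi}\CH^2X\xrightarrow{\pi_*}\Pic W\to0\) is exact.
\end{prop}

\begin{proof}
Let \(C\subset W\) be an integral curve with generic point \(\xi\). The conic \(X_\xi\) is integral, and we claim that
\begin{equation}\label{eq:degree}
\deg\colon\CH_0(X_\xi)\to\Z\quad\text{is an isomorphism.}
\end{equation}
If \(C\neq\Delta\), then \(X_\xi\) is a projective line by Tsen--Lang. If \(C=\Delta\), the singular point \(o\) of \(X_\xi\) has degree \(1\). The normalization of \(X_\xi\) is a projective line over \(\kbar(\Dt)\), on which the point above \(o\) is rational and so generates \(\CH_0\). As the normalization map is an isomorphism away from \(o\), the class of \(o\) generates \(\CH_0(X_\xi)\). This proves \eqref{eq:degree}.

The closure of a point of degree \(1\) on \(X_\xi\) pushes forward to \(C\), so \(\pi_*\) is surjective.

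Now let \(z\) be a one-cycle such that \(\pi_*z\) is principal. By Lemma~\ref{lem:norm}, we may change \(z\) within its class so that \(\pi_*z=0\) as a cycle. For each \(C\), the components of \(z\) dominating \(C\) then form a zero-cycle of degree \(0\) on \(X_\xi\). By \eqref{eq:degree}, this is the divisor of a rational function on \(X_\xi\). Regard the function as a function on the closure of \(X_\xi\) in \(X\), and subtract its divisor from \(z\). This removes the components dominating \(C\) and introduces only curves contained in fibers. After finitely many such steps, \(z\) is a combination of lines \(\ell_x\) and smooth fibers. Its class lies in the image of \(\Psi\) by \eqref{eq:basic}, which also gives \(\pi_*\Psi=0\).
\end{proof}

\subsection{Two intersection formulas}\label{sec:formulas}

\begin{lemma}\label{lem:formulas}
We have \(\varpi_*\Phi=r^*\pi_*\) and \(\Phi\Psi=\iota-1\).
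\end{lemma}

\begin{proof}
Both sides of the first formula are induced by correspondences on \(X\times\Delta\) \cite[Section 16.1]{Ful}. For the left side, the correspondence is the pushforward of \([S]\) under \((f,\varpi p)\). For the right side, it is the pullback of the graph of \(\pi\) under \(\mathrm{id}_X\times r\). Both cycles equal \([X\times_W\Delta]\), because this surface is reduced and \(S\) maps birationally onto it.

For the second formula, let \(x\in\Dt\) be a closed point. Since \(\varpi\) is \'etale, the scheme-theoretic preimage under \(f\) of the fiber \(\ell_x\cup\ell_{\iota x}\) is \(p^{-1}(x)\sqcup p^{-1}(\iota x)\). The map \(f\) identifies \(p^{-1}(\iota x)\) with \(\ell_{\iota x}\), and two distinct lines in a plane meet in a reduced point. Hence the scheme \(f^{-1}(\ell_x)\) is the disjoint union of \(p^{-1}(x)\) and one reduced point of \(p^{-1}(\iota x)\). The class \(f^*[\ell_x]\) is represented by a zero-cycle on \(f^{-1}(\ell_x)\) in which the reduced isolated point has coefficient \(1\) \cite[Sections 8.1 and 8.2]{Ful}. Therefore \(\Phi[\ell_x]=\iota x+ax\) for some \(a\in\Z\). By the first formula, \(\varpi_*\Phi[\ell_x]=r^*\pi_*[\ell_x]=0\). Taking degrees gives \(a=-1\).
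\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:formulas} and \eqref{eq:basic}, the equivariant homomorphism \(\Theta\) takes values in \(\PPrym(\kbar)\), and
\begin{equation}\label{eq:ThetaPsi}
\Theta(\Psi D)=((\iota-1)D,\,0)\qquad\text{for all }D\in\Pic\Dt_\kbar.
\end{equation}

\eqref{it:points}: Let \((M,H)\in\PPrym(\kbar)\). By Proposition~\ref{prop:vertical}, \(H=\pi_*\alpha\) for some \(\alpha\). Then \(\varpi_*(M-\Phi\alpha)=0\), so \(M-\Phi\alpha=(\iota-1)D\) for some \(D\) by Lemma~\ref{lem:cover}. Thus \((M,H)=\Theta(\alpha+\Psi D)\), and \(\Theta\) is surjective.

By Proposition~\ref{prop:vertical}, every element of \(\ker\Theta\) has the form \(\Psi D\). Using \eqref{eq:ThetaPsi}, Lemma~\ref{lem:cover}, and \eqref{eq:basic} in turn, we find
\[
\ker\Theta=\Psi(\ker(\iota-1))=\Psi(\varpi^*\Pic\Delta_\kbar)=\Z F.
\]
Since \(d(F)=2\), it follows that the pair \((\Theta,d)\) is injective on \(\CH^2\Xbar\).

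Let \(\alpha\) be algebraically trivial. Then \(d(\alpha)=0\), and \(\pi_*\alpha=0\) because \(\bPic_{W/k}\) is \'etale. So \(\alpha=\Psi D\) by Proposition~\ref{prop:vertical}, and \(\deg D=d(\alpha)=0\). Conversely, the lines \(\ell_x\) are algebraically equivalent to one another, because \(\Dt_\kbar\) is connected. Hence
\begin{equation}\label{eq:algtriv}
(\CH^2\Xbar)^0=\Psi(\Pic^0\Dt_\kbar)=\ker\pi_*\cap\ker d.
\end{equation}
On this subgroup \(\Theta\) is injective, since \(d\) vanishes there. Its image is \(P(\kbar)\) by \eqref{eq:ThetaPsi} and Corollary~\ref{cor:components}. The assertions about \((\CH^2\Xbar)^\gamma\) follow by translation and equivariance.

\eqref{it:lines}: We have just seen that the lines have a common class \(\tilde\gamma_0\), and \(G_k\) fixes it because \(G_k\) permutes the lines. By \eqref{eq:algtriv}, we have \((\CH^2\Xbar)^{n\tilde\gamma_0}=\Psi(\Pic^n\Dt_\kbar)\). Now apply \eqref{eq:ThetaPsi} and Corollary~\ref{cor:components}.

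\eqref{it:schemes}: Write \(\Theta\) also for the morphism of Proposition~\ref{prop:morphisms}\eqref{it:Theta}. Its source is smooth, so by part~\eqref{it:points} it factors through the closed subgroup \(\PPrym\) and surjects onto it.

Consider its restriction \(\Theta^0\colon(\bCH)^0_\kbar\to P_\kbar\), and let \(\psi\) be as in Proposition~\ref{prop:morphisms}\eqref{it:psi}. The involution \(\iota\) acts as \(-1\) on \(P(\kbar)=(\iota-1)\Pic^0\Dt_\kbar\). So \eqref{eq:ThetaPsi} shows that the composition
\[
P_\kbar\xrightarrow{\;\psi\;}(\bCH)^0_\kbar\xrightarrow{\;\Theta^0\;}P_\kbar
\]
is multiplication by \(-2\) on points, and hence as a morphism. Since \(2\) is invertible in \(k\), the homomorphism \(\Theta^0\) is surjective on Lie algebras, and so it is smooth. It is bijective on \(\kbar\)-points by part~\eqref{it:points}, so it is an isomorphism.

It remains to pass to components over \(k\). The function \(d\) is \(G_k\)-invariant and constant on geometric components, so we have a morphism of \(k\)-group schemes
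\[
(\Theta,d)\colon\bCH\to\PPrym\times\Z.
\]
Over \(\kbar\), it is injective on points and an isomorphism on identity components. It is therefore an open and closed immersion over \(\kbar\), and by descent also over \(k\). Thus it maps each connected component of \(\bCH\) isomorphically onto \(V\times\{n\}\), for some connected component \(V\) of \(\PPrym\) and some \(n\in\Z\). As \(\Theta\) is a homomorphism, these isomorphisms respect the actions of the identity components. \qed

\section{Contextual remarks}\label{sec:context}

\subsection{Algebraic curve classes}
Proposition~\ref{prop:vertical}, equation \eqref{eq:algtriv}, and the equality \(d(\ell_x)=1\) give an isomorphism of Galois modules
\[
(d,\pi_*)\colon\NS^2\Xbar\xrightarrow{\;\sim\;}\Z\oplus\Pic\Wbar.
\]
In particular, the kernel of \(\pi_*\) on \(\NS^2\Xbar\) is always \(\Z\tilde\gamma_0\). In \cite[Proposition 5.3]{FJSVV} this is shown for geometrically rational \(X\), and up to \(2\)-torsion in general.

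\subsection{Comparison with the original homomorphism}
In \cite{FJSVV}, the map \(f\) is factored as \(\varepsilon\circ j\), where \(\varepsilon\colon X'\to X\) is the blow-up of the singular curve of \(X_\Delta\) and \(j\) embeds \(S\) in \(X'\). The homomorphism used there is \((p_*j^*\varepsilon^*,\pi_*)\), which equals \(\Theta\) by functoriality of pullback. So the identifications of torsors in Theorem~\ref{thm:main} are the same as theirs. Their applications to rationality also use the compatibility of \(\Theta^0\) with the principal polarizations. That is a separate statement \cite[Theorem 5.8]{FJSVV}, which we neither use nor reprove.

\end{document}
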